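\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cc{{\mathcal C}}
\def\ee{{\varepsilon}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\res{\operatornamewithlimits{Res}}
\def\li{\operatorname{Li_2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{Sylvester waves from a single contour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sylvester split the number of partitions of $n$ into at most $N$ parts into waves $W_k(N,n)$. For $n=O(N)$, O'Sullivan found the complete asymptotic expansion of the sum of the first $100$ waves and showed that it is governed by a zero of the dilogarithm. We give a short, self-contained proof of this theorem. Every wave is integrated over the same octagon, and the inequality that the saddle-point method needs on this octagon is proved by hand. No numerical approximation to the saddle-point is used.
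\end{abstract}

\section{Introduction}
\subsection{Partitions and their waves}
Write $p_N(n)$ for the number of partitions of $n$ having no more than $N$ parts. Its generating function $\prod_{j=1}^N(1-q^j)^{-1}$ has poles only at roots of unity, and grouping these by their order gives the decomposition of Cayley \cite{Ca} and Sylvester \cite{Sy},
\begin{equation}\label{syl}
p_N(n)=\sum_{k=1}^N W_k(N,n).
\end{equation}
The {\em $k$-th wave} is defined, for every $n\in\Z$, by
\begin{equation}\label{wave}
W_k(N,n):=\res_{t=0}\sum_\rho \frac{\rho^n e^{nt}}{\prod_{j=1}^N(1-\rho^{-j}e^{-jt})},
\end{equation}
with $\rho$ running over the primitive $k$-th roots of unity. For instance, $p_2(n)$ is the sum of $W_1(2,n)=(2n+3)/4$ and $W_2(2,n)=(-1)^n/4$.

When $N$ is fixed and $n$ is large, the first wave carries almost all of $p_N(n)$. O'Sullivan \cite{OSw} discovered that the picture changes when $n$ is at most proportional to $N$. The initial waves then oscillate with an exponentially growing amplitude, far exceeding $p_N(n)$.

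\subsection{Main result}
Logarithms, arguments, powers and the dilogarithm $\li$ take their principal values. By \cite[Thm.~1.1]{OSz}, the equation
\begin{equation}\label{w0}
\li(w)=2\pi i\log w
\end{equation}
has exactly one solution $w_0\in\C$. Put
\begin{equation}\label{z0}
z_0:=1+\frac{\log(1-w_0)}{2\pi i},\qquad U:=-\log|w_0|.
\end{equation}
For orientation only, $w_0\approx 0.916-0.182i$, $z_0\approx 1.181+0.256i$ and $U\approx 0.068$.

\begin{theorem}[O'Sullivan]\label{main}
Fix $\lambda^+>0$ and integers $K\gqs 1$, $m\gqs 0$. For all $N\in\Z_{\gqs 1}$ and all $\lambda$ with $\lambda N\in\Z$ and $|\lambda|\lqs\lambda^+$,
\begin{equation}\label{maineq}
\sum_{k=1}^{K}W_k(N,\lambda N)=\Re\left[\frac{w_0^{-N}}{N^2}\sum_{j=0}^{m-1}\frac{a_j(\lambda)}{N^j}\right]+O\left(\frac{|w_0|^{-N}}{N^{m+2}}\right),
\end{equation}
with an implied constant depending only on $\lambda^+$, $K$ and $m$. The coefficients $a_j(\lambda)$ are given explicitly by \eqref{aj}, and $a_0(\lambda)=2z_0e^{-\pi i z_0(1+2\lambda)}$.
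\end{theorem}

The case $K=100$ is the main result, Theorem 1.2, of \cite{OSw}. The case $K=1$ was conjectured there, and the statement for every $K$ follows from \cite[Thm.~1.4]{OSr}. Our contribution is a simpler proof.

\subsection{Earlier proofs}
The argument of \cite{OSw} is indirect. It uses \eqref{syl} to pass to the waves with $k>100$ and sorts their poles into five families. These are estimated with the machinery of \cite{OS1,OS2}, which involves sine products, Euler--Maclaurin summation with a number of terms proportional to $N$, and three different saddle-points.

Drmota and Gerhold \cite{DG}, studying the closely related partial fraction coefficients of Rademacher, integrate directly around the pole $q=1$. They obtain a main term using Mellin transforms and a contour that varies with $N$, together with separate computer-assisted estimates near the unit circle. In \cite{OSr}, O'Sullivan combined the two approaches and found complete expansions at every root of unity. That is the most direct proof of Theorem \ref{main} known to us, and the work closest to ours.

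We keep the frame of \cite{DG,OSr}: a Cauchy integral around a root of unity on the scale $1/N$, evaluated by the saddle-point method. The reflection that disposes of one half-plane appears in \cite{DG}. The Euler--Maclaurin expansion of such products, and the idea of crossing $z_0$ along the ray from the origin after a vertical segment, are O'Sullivan's \cite{OS1,OSw}. The savings come in three places.
\begin{enumerate}
\item {\em The contour.} One must show that the saddle-points dominate the whole path. The inequality of this kind used in \cite{OSw} is \cite[Thm.~5.2]{OS1}, which rests on numerical computation. We observe that, along a ray, the real part of the phase is the running average of an elementary function. Its minimum is then found from one derivative and one pairing of half-periods (Lemma \ref{ray}). The inequality holds out to infinity, so closing the contour is trivial.
\item {\em The saddle-point.} This argument needs only very coarse bounds on $w_0$. They follow from the power series of $\li$ once \eqref{w0} is read as a fixed point equation (Lemma \ref{loc}).
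\item {\em The error terms.} One Riemann sum estimate for the modulus of the integrand (Proposition \ref{size}) covers the whole contour and every $k$. No expansion at a root of unity other than $1$ is needed, and the expansion at $1$ is needed only near $z_0$.
\end{enumerate}
The uniqueness of $w_0$ is used only to identify the solution that we construct. Otherwise we quote nothing beyond textbook results: Cauchy's theorems, the Euler--Maclaurin and Stirling formulas, Brouwer's fixed point theorem and Euler's reflection formula for $\li$.

\section{Sylvester waves}
\subsection{An integral formula}
Let
\[
\Omega:=\C\setminus\bigl((-\infty,-1]\cup[1,\infty)\bigr),
\]
a domain that is star-shaped about $0$. For a primitive $k$-th root of unity $\rho$ set
\[
\Pi_\rho(z):=\prod_{j=1}^N\bigl(1-\rho^{-j}e^{2\pi i jz/(kN)}\bigr).
\]
If the $j$-th factor vanishes then $jz/N\in\Z$, so $\Pi_\rho$ has no zeros in $\Omega\setminus\{0\}$. Substituting $t=-2\pi i z/(kN)$ in \eqref{wave} therefore gives
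\begin{equation}\label{int}
W_k(N,\lambda N)=-\frac1{kN}\sum_\rho\rho^{\lambda N}\int_\cc\frac{e^{-2\pi i\lambda z/k}}{\Pi_\rho(z)}\,dz
\end{equation}
for any positively oriented simple closed contour $\cc$ in $\Omega$ that surrounds $0$.

\subsection{The size of the product}
For $z\neq0$ define
\[
P(z):=\int_0^1\log\bigl|1-e^{2\pi i tz}\bigr|\,dt.
\]
Conjugating inside the absolute value, and using $|1-e^{2\pi i t\overline z}|=e^{2\pi t\Im z}|1-e^{2\pi i tz}|$, we find
\begin{equation}\label{sym}
P(-\overline z)=P(z),\qquad P(\overline z)=P(z)+\pi\Im z.
\end{equation}
The entire function $\phi(z):=(1-e^{2\pi i z})/z$ has no zeros in $\Omega$, and
\begin{equation}\label{Pphi}
P(z)=\log|z|-1+\int_0^1\log|\phi(tz)|\,dt.
\end{equation}
In particular, $P$ is continuous on $\Omega\setminus\{0\}$.

\begin{prop}\label{size}
Let $\rho$ be a primitive $k$-th root of unity and $\mathcal K$ a compact subset of $\Omega\setminus\{0\}$. For $N\gqs k$ and $z\in\mathcal K$,
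\[
\log|\Pi_\rho(z)|=\frac Nk P(z)+\frac12\log N+O(1),
\]
with an implied constant depending only on $k$ and $\mathcal K$.
\end{prop}
\begin{proof}
For each $k$-th root of unity $\xi\neq1$ put $\phi_\xi(z):=1-\xi e^{2\pi i z/k}$, and put $\phi_1(z):=(1-e^{2\pi i z/k})/z$. These $k$ entire functions have product $\phi$, so none of them vanishes in $\Omega$. With $M:=\lfloor N/k\rfloor$ we have
\[
\Pi_\rho(z)=M!\,(kz/N)^M\prod_{j=1}^N\phi_{\rho^{-j}}(jz/N),
\]
and Stirling's formula gives
\[
\log\bigl|M!\,(kz/N)^M\bigr|=\frac Nk(\log|z|-1)+\frac12\log N+O(1).
\]
The points $tz$ with $0\lqs t\lqs1$ and $z\in\mathcal K$ form a compact subset of $\Omega$. Hence $\log|\phi_\xi(tz)|$ and its $t$-derivative are uniformly bounded. The indices $j$ with $\rho^{-j}=\xi$ make up one residue class modulo $k$, so they produce a Riemann sum of step $k/N$:
\[
\sum_{1\lqs j\lqs N,\ \rho^{-j}=\xi}\log|\phi_\xi(jz/N)|=\frac Nk\int_0^1\log|\phi_\xi(tz)|\,dt+O(1).
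\]
Sum over $\xi$ and apply \eqref{Pphi}.
\end{proof}

\section{Asymptotics for the waves}
Theorem \ref{main} follows from a global statement and a local one. They are proved in Sections \ref{secA} and \ref{secB}.

\begin{theorem}\label{thmA}
We have $U>0$, and there is a positively oriented simple closed polygon $\cc$ in $\Omega$, surrounding $0$ and symmetric in the imaginary axis, with these properties.
\begin{enumerate}
\item One side of $\cc$ runs outward along the ray from $0$ through $z_0$ and has $z_0$ in its interior.
\item $P(z_0)=P(-\overline{z_0})=-U$, and $P(z)>-U$ at every other point of $\cc$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
For each sufficiently small $\ee>0$, all $N\gqs1$ and all real $\lambda$ with $|\lambda|\lqs\lambda^+$,
\begin{equation}\label{local}
-\frac2N\int_{(1-\ee)z_0}^{(1+\ee)z_0}\frac{e^{-2\pi i\lambda z}}{\Pi_1(z)}\,dz=\frac{w_0^{-N}}{N^2}\left(\sum_{j=0}^{m-1}\frac{a_j(\lambda)}{N^j}+O\left(\frac1{N^m}\right)\right).
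\end{equation}
The path is a line segment, the $a_j(\lambda)$ are as in Theorem \ref{main}, and the implied constant depends only on $\ee$, $\lambda^+$ and $m$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Only finitely many pairs $(N,\lambda)$ have $N<K$, so assume $N\gqs K$. Use the polygon of Theorem \ref{thmA} in \eqref{int}. The numerators $e^{-2\pi i\lambda z/k}$ are bounded on $\cc$ in terms of $\lambda^+$, so Proposition \ref{size} gives
\[
W_k(N,\lambda N)\ll N^{-3/2}e^{UN/k}.
\]
As $U>0$, the waves with $2\lqs k\lqs K$ fit into the error term of \eqref{maineq}.

For $k=1$, fix a small $\ee$ and remove from $\cc$ the open segment in \eqref{local} and its mirror image in the imaginary axis. What remains is compact, so $P\gqs-U+\delta$ on it for some $\delta>0$. By Proposition \ref{size} it contributes $O(e^{(U-\delta)N})$. The integrand takes conjugate values at $z$ and $-\overline z$, and the mirror segment is traversed inward, so the integrals over the two segments are complex conjugates. Thus $W_1(N,\lambda N)$ equals the real part of \eqref{local} up to $O(e^{(U-\delta)N})$.
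\end{proof}

\section{Required results}
\subsection{The saddle-point method}
The next lemma is the simplest case of Perron's formula \cite{Pe}; see also \cite{OSp}. We include its standard proof. Here $[s^j]$ extracts a Taylor coefficient at $0$.

\begin{lemma}\label{lap}
Let $\psi$ be holomorphic with $\Re\psi>0$ on a disc $\mathbb D$ centered at $0$, and let $\ee>0$ be sufficiently small in terms of $\psi$ and $\mathbb D$. If $f$ is holomorphic with $|f|\lqs A$ on $\mathbb D$, then for $m\gqs0$ and $N\gqs1$,
\[
\int_{-\ee}^{\ee}e^{-Ns^2\psi(s)}f(s)\,ds=\sum_{r=0}^{m-1}\frac{\Gamma(r+1/2)}{N^{r+1/2}}\,[s^{2r}]\frac{f(s)}{\psi(s)^{r+1/2}}+O\left(\frac A{N^{m+1/2}}\right),
\]
with an implied constant independent of $f$, $A$ and $N$.
\end{lemma}
\begin{proof}
For some $\eta>0$, the map $v=s\psi(s)^{1/2}$ has a holomorphic local inverse $s(v)\in\mathbb D$, with $s(0)=0$, on a neighborhood of $|v|\lqs2\eta$. Take $\ee$ so small that $[-\ee,\ee]$ corresponds to an arc $\gamma$ in $|v|\lqs\eta$. The integral becomes $\int_\gamma e^{-Nv^2}F(v)\,dv$, where $F(v):=f(s(v))s'(v)=\sum_j F_jv^j$ and
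\[
F_j=\res_{v=0}\frac{F(v)}{v^{j+1}}=\res_{s=0}\frac{f(s)}{s^{j+1}\psi(s)^{(j+1)/2}}.
\]
Cauchy's estimates give $F_j\ll A(2\eta)^{-j}$. Also $\Re\psi\gqs\delta$ on $[-\ee,\ee]$ for some $\delta>0$. So the terms with $j\gqs2m$ together contribute $\ll A\int_\R s^{2m}e^{-\delta Ns^2}\,ds\ll AN^{-m-1/2}$.

Since $|\arg\psi^{1/2}|<\pi/4$, the endpoints $v_\pm$ of $\gamma$ satisfy $\pm\Re v_\pm>|\Im v_\pm|$. For each $j<2m$, extending $\gamma$ horizontally to $\pm\infty$ therefore changes $\int_\gamma e^{-Nv^2}v^j\,dv$ by an exponentially small amount. The extended path may be moved to $\R$, where the integral is $0$ for $j$ odd and $\Gamma(r+1/2)N^{-r-1/2}$ for $j=2r$.
\end{proof}

\subsection{The dilogarithm}
On the closed unit disc the dilogarithm is the continuous function
\begin{equation}\label{li}
\li(w)=\sum_{n=1}^\infty\frac{w^n}{n^2}=-\int_0^1\log(1-tw)\,\frac{dt}t.
\end{equation}

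\begin{lemma}\label{loc}
We have $|w_0|<1$, \ $-\pi/12\lqs\arg w_0<0$ \ and \ $e^{-2\pi}<|1-w_0|<1/3$.
\end{lemma}
\begin{proof}
Consider the continuous map $T(s):=i\li(e^{-s})/(2\pi)$ on the quarter disc
\[
Q:=\{s\in\C\ :\ |s|\lqs\pi/12,\ \Re s\gqs0,\ \Im s\gqs0\}.
\]
Let $s\in Q$ and $w=e^{-s}$, so that $|w|\lqs1$ and $\Im w\lqs0$. The identity $1-w=s\int_0^1e^{-ts}\,dt$ gives first $|1-w|\lqs|s|$ and then $|1-w-s|\lqs|s|^2/2$. Hence
\begin{equation}\label{ws}
|s|/2\lqs|1-w|\lqs\pi/12.
\end{equation}
The series in \eqref{li} shows that $|\li(w)|\lqs\pi^2/6$ and, as $\pi<3.15$,
\[
|\li(w)-1|\lqs\frac\pi{12}+\frac{\pi^2}6-1<\frac{11}{12}.
\]
So $\Re\li(w)>1/12$. The integral in \eqref{li} shows that $\Im\li(w)\lqs0$, strictly if $\Im w<0$. Therefore $T$ maps $Q$ into itself, and Brouwer's theorem provides a fixed point $s_0$.

The number $e^{-s_0}$ solves \eqref{w0}, so it is $w_0$. From $s_0=T(s_0)$ we get $\Im s_0>1/(24\pi)$. Then $\Im w_0<0$, and this in turn forces $\Re s_0>0$. Finally, \eqref{ws} gives $e^{-2\pi}<1/(48\pi)<|1-w_0|\lqs\pi/12<1/3$.
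\end{proof}

By the lemma, $1-w_0=e^{2\pi i z_0}$ lies in the open first quadrant, so \eqref{z0} gives $1<\Re z_0<5/4$ and $0<\Im z_0<1$. Write
\[
z_0=x_0c\qquad\text{with}\qquad x_0:=\Re z_0,\quad c=1+i\kappa.
\]
Then
\begin{equation}\label{coarse}
1<x_0<5/4,\qquad0<\kappa<1,\qquad e^{-2\pi\kappa x_0}<1/3,\qquad e^{-\pi\kappa}<3/4,
\end{equation}
the last inequality because $e^{-3\pi\kappa}<e^{-2\pi\kappa x_0}=|1-w_0|<1/3<(3/4)^3$.

For $z\neq0$ with $\Im z\gqs0$ define
\begin{equation}\label{p}
p(z):=\int_0^1\log\bigl(1-e^{2\pi i tz}\bigr)\,dt=\frac{\li(1)-\li(e^{2\pi i z})}{2\pi i z}.
\end{equation}
The second equality comes from $w\li'(w)=-\log(1-w)$. This function is continuous, it is holomorphic for $\Im z>0$, and its real part is $P$. Euler's reflection formula \cite[Sect.~I.2]{Za} states that $\li(1)-\li(1-w)=\li(w)+\log w\log(1-w)$ for $w\notin(-\infty,0]\cup[1,\infty)$. By \eqref{w0} and \eqref{z0}, its right side equals $2\pi i z_0\log w_0$ at $w=w_0$. This gives the first of the identities
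\begin{equation}\label{saddle}
p(z_0)=\log w_0,\qquad p'(z_0)=0,\qquad z_0\,p''(z_0)=-2\pi i\,\frac{1-w_0}{w_0}.
\end{equation}
The other two follow from $p(z)+zp'(z)=\log(1-e^{2\pi i z})$ and its derivative.

\section{Proof of Theorem \ref{thmA}}\label{secA}
Lemma \ref{loc} shows that $U>0$, and \eqref{saddle} shows that $P(z_0)=-U$. The main step is to control $P$ along the ray through $z_0$.

\begin{lemma}\label{ray}
We have $P(xc)>-U$ for all real $x\gqs1$ with $x\neq x_0$.
\end{lemma}
\begin{proof}
Put $L(t):=\log|1-e^{2\pi i tc}|$, so that $xP(xc)=\int_0^xL(t)\,dt$. Subtracting the case $x=x_0$ yields
\begin{equation}\label{avg}
x\bigl(P(xc)+U\bigr)=\int_{x_0}^x\bigl(L(t)+U\bigr)\,dt.
\end{equation}
The integrand vanishes at $t=x_0$, since $L(x_0)=\log|w_0|$. Now
\[
\frac d{dt}e^{2L(t)}=4\pi e^{-2\pi\kappa t}\bigl(\sin2\pi t+\kappa\cos2\pi t-\kappa e^{-2\pi\kappa t}\bigr).
\]
For $1\lqs t\lqs5/4$ the sine and cosine are nonnegative with sum at least $1$. As $0<\kappa<1$, the derivative is positive there. So $L$ is strictly increasing on $[1,5/4]$, and \eqref{avg} is positive for all $x\neq x_0$ in this interval.

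For $x>5/4$ it is now enough, since $U>0$, to show that $\int_{5/4}^xL(t)\,dt\gqs0$. Let $J$ be the union of the intervals $[5/4+n,7/4+n]$ for $n\in\Z_{\gqs0}$. If $t\in J$, then $b:=-e^{-2\pi\kappa t}\cos2\pi t$ lies in $[0,1/3]$ by \eqref{coarse}. Bounding each modulus below by the real part, we get
\[
e^{L(t)}\gqs1+b,\qquad e^{L(t+1/2)}\gqs1-e^{-\pi\kappa}b\gqs1-3b/4.
\]
Since $(1+b)(1-3b/4)=1+b(1-3b)/4\gqs1$, it follows that
\[
L(t)\gqs0\quad\text{and}\quad L(t)+L(t+1/2)\gqs0\qquad(t\in J).
\]
Pair each point of $[5/4,x]\setminus J$ with the point $1/2$ to its left, which belongs to $[5/4,x]\cap J$. Both the pairs and the unpaired points of $J$ contribute nonnegatively to the integral.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\draw[gray] (-1.1,0)--(1.1,0);
\draw[gray] (0,-2)--(0,2);
\draw[gray,line width=2pt] (1.1,0)--(4,0);
\draw[gray,line width=2pt] (-1.1,0)--(-4,0);
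\draw[thick] (0.9,0.45)--(3.4,1.7)--(-3.4,1.7)--(-0.9,0.45)--(-0.9,-0.45)--(-3.4,-1.7)--(3.4,-1.7)--(0.9,-0.45)--cycle;
\draw[thick,->] (2.2,1.1)--(2.6,1.3);
\fill (1.6,0.8) circle (2pt);
\fill (-1.6,0.8) circle (2pt);
\node at (1.85,0.55) {$z_0$};
\node at (-2,0.55) {$-\overline{z_0}$};
\node at (0.62,0.6) {$ac$};
\node at (3.8,1.7) {$Rc$};
\node at (1.2,-0.27) {$1$};
\end{tikzpicture}
\caption{The octagon $\cc$ and the two slits of $\Omega$ (not to scale)}\label{fig}
\end{center}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thmA}]
On the vertical segment from $1$ to $c$, formula \eqref{p} reads
\[
-P(1+iy)=\frac{\li(1)-\li(e^{-2\pi y})}{2\pi}\cdot\frac y{1+y^2}\qquad(0\lqs y\lqs\kappa).
\]
Both factors are nonnegative and increasing, as $\kappa<1$. So $P\gqs P(c)>-U$ on this segment by Lemma \ref{ray}. By continuity, $P>-U$ also holds on the segments $[a,ac]$ and $[ac,c]$ for some $a\in(0,1)$ close to $1$.

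Next, \eqref{p} gives $|P(z)|\lqs\pi/(6|z|)$ in the upper half-plane. So $P>-U$ on the horizontal line through $Rc$ once $R>x_0$ is large enough.

With Lemma \ref{ray}, we now have $P>-U$ on the polygonal path joining $a$, $ac$, $Rc$ and $iR\kappa$, except at $z_0$. Reflect this path in both axes to obtain the octagon $\cc$ of Figure \ref{fig}. It meets the real axis only at $\pm a$, so it lies in $\Omega$. Property (i) holds by construction, and (ii) follows from \eqref{sym}.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}
Let $B_{2\ell}$ denote the Bernoulli numbers. For $\Im z>0$ set
\[
f_\lambda(z):=\frac{e^{-2\pi i\lambda z}(-iz)^{1/2}}{(1-e^{2\pi i z})^{1/2}},\qquad
g_\ell(z):=-\frac{B_{2\ell}}{(2\ell)!}(\pi z)^{2\ell-1}\cot^{(2\ell-2)}(\pi z),
\]
and define $u_0=1,u_1,u_2,\dots$ by the formal identity
\[
\sum_{j\gqs0}u_j(z)X^j=\exp\Bigl(\sum_{\ell\gqs1}g_\ell(z)X^{2\ell-1}\Bigr).
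\]
All these functions are holomorphic in the upper half-plane.

\begin{prop}\label{fine}
Fix $m\gqs0$. Uniformly for $z$ in a compact subset of the open upper half-plane,
\[
\frac{e^{-2\pi i\lambda z}}{\Pi_1(z)}=\frac{e^{-Np(z)}f_\lambda(z)}{N^{1/2}}\left(\sum_{j=0}^{m-1}\frac{u_j(z)}{N^j}+O\left(\frac1{N^m}\right)\right),
\]
where the error term does not depend on $\lambda$.
\end{prop}
\begin{proof}
For $\Im z>0$ let $h(z):=\log(1-e^{2\pi i z})-\log(-2\pi i z)$. This is a logarithm of $\phi(z)/(-2\pi i)$, so it extends holomorphically to the simply connected domain $\Omega$. It is real on the positive imaginary axis, so $h(0)=0$. Apply the Euler--Maclaurin formula
\begin{multline*}
\sum_{j=1}^NH(j/N)=N\int_0^1H(t)\,dt+\frac{H(1)-H(0)}2\\
+\sum_{\ell=1}^m\frac{B_{2\ell}}{(2\ell)!}\frac{H^{(2\ell-1)}(1)-H^{(2\ell-1)}(0)}{N^{2\ell-1}}+O\left(\frac{\max_{[0,1]}|H^{(2m+2)}|}{N^{2m+1}}\right)
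\end{multline*}
to $H(t):=h(tz)$. The maximum is uniformly bounded, because $tz$ stays in a compact subset of $\Omega$. Since $h'(z)-\pi i=\pi\cot(\pi z)-1/z$ is odd,
\[
H^{(2\ell-1)}(1)-H^{(2\ell-1)}(0)=(\pi z)^{2\ell-1}\cot^{(2\ell-2)}(\pi z)-(2\ell-2)!.
\]
Also $\int_0^1H(t)\,dt=p(z)-\log(-2\pi i z)+1$. Now add Stirling's series in the form
\[
\sum_{j=1}^N\log\left(\frac{-2\pi i jz}N\right)=N\bigl(\log(-2\pi i z)-1\bigr)+\frac{\log(2\pi N)}2+\sum_{\ell=1}^m\frac{B_{2\ell}}{(2\ell)!}\frac{(2\ell-2)!}{N^{2\ell-1}}+O\left(\frac1{N^{2m+1}}\right).
\]
The terms containing $(2\ell-2)!$ cancel, leaving
\[
\sum_{j=1}^N\log\bigl(1-e^{2\pi i jz/N}\bigr)=Np(z)+\frac{h(z)+\log(2\pi N)}2-\sum_{\ell=1}^m\frac{g_\ell(z)}{N^{2\ell-1}}+O\left(\frac1{N^{2m+1}}\right).
\]
Change signs and exponentiate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $z=z_0(1+s)$. By \eqref{saddle} we may write
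\[
p(z_0+z_0s)=\log w_0+s^2\psi(s),
\]
where $\psi$ is holomorphic near $0$ and
\[
\psi(0)=\pi\cdot(-iz_0)\cdot w_0^{-1}\cdot(1-w_0).
\]
By Lemma \ref{loc} and \eqref{coarse}, the last three factors have arguments in $(-\pi/2,-\pi/4)$, $(0,\pi/12]$ and $(0,\pi/2)$ respectively. Their sum lies in $(-\pi/2,\pi/2)$. Hence $\Re\psi(0)>0$, and the principal square root may be taken factor by factor. As $(1-w_0)^{1/2}=e^{\pi i(z_0-1)}$, this gives
\begin{equation}\label{root}
\psi(0)^{1/2}=-\sqrt\pi\,(-iz_0)^{1/2}\,w_0^{-1/2}\,e^{\pi i z_0}.
\end{equation}

Choose a disc $\mathbb D$ about $s=0$ on whose closure $\Im z>0$ and $\Re\psi>0$. Each function $f_\lambda u_j$ is bounded there in terms of $\lambda^+$ and $j$. By Proposition \ref{fine}, the left side of \eqref{local} equals
\[
-\frac{2z_0w_0^{-N}}{N^{3/2}}\int_{-\ee}^\ee e^{-Ns^2\psi(s)}\left(\sum_{j=0}^{m-1}\frac{(f_\lambda u_j)(z_0+z_0s)}{N^j}+O\left(\frac1{N^m}\right)\right)ds.
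\]
The error term contributes $O(N^{-m-1/2})$ to the integral, because $\Re\psi$ has a positive lower bound. Apply Lemma \ref{lap} to the $j$-th summand, with $m-j$ in place of $m$, and collect powers of $N$. The result is \eqref{local} with
\begin{equation}\label{aj}
a_j(\lambda):=-2z_0\sum_{r=0}^j\Gamma\left(r+\frac12\right)[s^{2r}]\frac{(f_\lambda u_{j-r})(z_0+z_0s)}{\psi(s)^{r+1/2}}.
\end{equation}
In particular, by \eqref{root},
\[
a_0(\lambda)=-\frac{2z_0\sqrt\pi\,f_\lambda(z_0)}{\psi(0)^{1/2}}=2z_0e^{-\pi i z_0(1+2\lambda)}.\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete. The coefficients \eqref{aj} agree term by term with those of \cite[Sect.~5]{OSw}. In the notation used there, $f_\lambda=if_{\mathcal A,\lambda}$, $u_j=u_{0,j}$, and $z_0[s^{2r}]\,q(z_0+z_0s)\psi(s)^{-r-1/2}=2\alpha_{2r}(q)$.

\section{Further remarks}
Rademacher conjectured that the partial fraction coefficients of $\prod_{j=1}^N(1-q^j)^{-1}$ converge as $N\to\infty$. This was disproved in \cite{DG} and \cite{OS1,OS2}. The substitution $q=e^{-t}$ shows that the coefficient $C_{011}(N)$ of $1/(q-1)$ equals $-W_1(N,-1)$. Taking $K=m=1$ and $\lambda=-1/N$ in Theorem \ref{main} recovers the estimate
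\[
C_{011}(N)=\Re\left[-2z_0e^{-\pi i z_0}\frac{w_0^{-N}}{N^2}\right]+O\left(\frac{|w_0|^{-N}}{N^3}\right)
\]
of \cite[Thm.~1.1]{OSr}. By Lemma \ref{loc}, $w_0$ is non-real with $|w_0|<1$, so $C_{011}(N)$ is unbounded. Thus the disproof of Rademacher's conjecture also needs no machine computation.

We have only bounded the waves with $k\gqs2$, since Theorem \ref{main} asks for no more. Their complete expansions are given in \cite[Thm.~1.4]{OSr}.

\end{document}
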